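\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label={\rm (\alph{*})}}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\lebe}{\mathrm L}
\newcommand{\hold}{\mathrm C}
\newcommand{\imag}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\image}{\operatorname{im}}
\newcommand{\spt}{\operatorname{spt}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
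\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Limiting Trace Inequalities by Counting Cubes]{Limiting Trace Inequalities for Cancelling Operators\\ by Counting Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Gmeineder, Rai\c{t}\u{a} and Van Schaftingen that, for $0\leq s<1$, the trace inequality
\begin{align*}
\|D^{k-1}u\|_{\lebe^{\frac{n-s}{n-1}}(\mathrm d\mu)}\leq c\|\mu\|_{\lebe^{1,n-s}}^{\frac{n-1}{n-s}}\|\A[D]u\|_{\lebe^1}
\end{align*}
characterises the elliptic and cancelling operators $\A[D]$ of order $k$ on $\R^n$. The proof rests on an integration by parts and on the fact that a finite tree has fewer branching vertices than leaves. It uses no Sobolev inequality, trace theorem, singular integral estimate or interpolation theorem. The same argument gives the multiplicative form of the inequality, including the endpoint exponent, which we show to be optimal.
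\end{abstract}
\maketitle

\section{Introduction}

A trace inequality bounds a function on a small set by derivatives which are integrated over the whole space. The size of the set is conveniently encoded by a positive Borel measure $\mu$ on $\R^n$ with finite Morrey norm
\begin{align*}
\|\mu\|_{\lebe^{1,n-s}}:=\sup_{x\in\R^n,\,r>0}\frac{\mu(B(x,r))}{r^{n-s}},
\end{align*}
where $s$ plays the role of a codimension. For derivatives in $\lebe^p$ with $p>1$, such inequalities follow from the theorem of \textsc{Adams} on Riesz potentials \cite{Adams}. That theorem fails for $p=1$. In this case the full gradient can still be treated by the coarea formula, see \textsc{Meyers \& Ziemer} \cite{MZ} and \textsc{Maz'ya} \cite[Sec.~1.4]{Mazya}, but by \textsc{Ornstein}'s Non-inequality \cite{Ornstein} other differential operators cannot in general be reduced to the gradient.

\subsection{Trace inequalities with $\lebe^1$-data}
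Let $n\geq2$, $k\geq1$, and let $V\neq\{0\}$ and $W$ be finite dimensional real vector spaces. We consider operators and symbols
\begin{align}\label{eq:form}
\A[D]=\sum_{|\alpha|=k}\A_\alpha\partial^\alpha,\qquad \A[\xi]=\sum_{|\alpha|=k}\xi^\alpha\A_\alpha,\qquad \A_\alpha\in\operatorname{Lin}(V,W).
\end{align}
Such an operator is \emph{elliptic} if $\A[\xi]$ is injective for every $\xi\in\R^n\setminus\{0\}$, and \emph{cancelling} if
\begin{align*}
\bigcap_{\xi\in\R^n\setminus\{0\}}\image\A[\xi]=\{0\}.
\end{align*}
Following the work of \textsc{Bourgain \& Brezis} \cite{BB}, \textsc{Van Schaftingen} \cite[Thm.~1.3]{VS} showed that these two conditions together are equivalent to
\begin{align}\label{eq:sobolev}
\|D^{k-1}u\|_{\lebe^{\frac n{n-1}}}\leq c\|\A[D]u\|_{\lebe^1}\qquad\text{for }u\in\hold_c^\infty(\R^n,V).
\end{align}
Our purpose is to give a short, direct proof of the following extension of this result, due to \textsc{Gmeineder, Rai\c{t}\u{a} \& Van Schaftingen}.

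\begin{theorem}[{\cite[Thm.~1.1]{GRVS}}]\label{thm:trace}
Let $\A[D]$ be as in \eqref{eq:form}, $0\leq s<1$ and $q:=\frac{n-s}{n-1}$. The following are equivalent:
\begin{enumerate}
\item $\A[D]$ is elliptic and cancelling.
\item There is $c>0$ such that every $u\in\hold_c^\infty(\R^n,V)$ and every positive Borel measure $\mu$ with $\|\mu\|_{\lebe^{1,n-s}}<\infty$ satisfy
\begin{align}\label{eq:trace}
\|D^{k-1}u\|_{\lebe^q(\mathrm d\mu)}\leq c\|\mu\|_{\lebe^{1,n-s}}^{1/q}\|\A[D]u\|_{\lebe^1}.
\end{align}
\end{enumerate}
\end{theorem}

In \cite[Thm.~1.2]{GRVS} this is sharpened to a multiplicative inequality with an exponent $s\frac{n-1}{n-s}<\theta\leq1$. We recover that result as well, and determine the exact range of $\theta$.

\begin{theorem}\label{thm:mult}
With $\A[D]$, $s$ and $q$ as in Theorem~\ref{thm:trace}, let $0<\theta\leq1$ and $\theta_0:=s\frac{n-1}{n-s}$. The following are equivalent:
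\begin{enumerate}
\item $\A[D]$ is elliptic and cancelling, and $\theta\geq\theta_0$.
\item There is $c>0$ such that every $u\in\hold_c^\infty(\R^n,V)$ and every positive Borel measure $\mu$ with $\|\mu\|_{\lebe^{1,n-s}}<\infty$ satisfy
\begin{align}\label{eq:mult}
\|D^{k-1}u\|_{\lebe^q(\mathrm d\mu)}\leq c\|\mu\|_{\lebe^{1,n-s}}^{1/q}\|D^{k-1}u\|_{\lebe^{\frac n{n-1}}}^{1-\theta}\|\A[D]u\|_{\lebe^1}^\theta.
\end{align}
\end{enumerate}
\end{theorem}

The codimension $s=1$, for which \cite{GRVS} obtains results under stronger conditions on $\A[D]$, is not considered here.

\subsection{The method and earlier work}
The proof in \cite{GRVS} starts from the embedding into Triebel--Lizorkin spaces of \cite[Thm.~8.3]{VS}, which is based on a slicing argument. It combines this with \textsc{Adams}' theorem, the H\"ormander--Mihlin theorem, the Littlewood--Paley description of potential spaces and an interpolation inequality. One can also deduce \eqref{eq:trace} from the stronger Besov space embedding of \textsc{Stolyarov} \cite{StHLS}. Its proof, by heat flow monotonicity, compactness and a combinatorial argument, remains long even with the shortcuts of \cite{StAniso}. For related trace results on martingales and on atomic spaces of measures, see \cite{ASW,SpSt}.

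We use none of these results. Put $d:=2k\dim V$. Given $u\in\hold_c^\infty(\R^n,V)$ and a cube $Q$ of sidelength $\ell(Q)$, define
\begin{align}\label{eq:a}
a(Q):=\sup_\varphi\Big|\int_{\R^n}\varphi\,\A[D]u\dif y\Big|,
\end{align}
where $\varphi$ runs through the scalar functions in $\hold_c^\infty(\R^n)$ with
\begin{align}\label{eq:bump}
\spt\varphi\subset Q\qquad\text{and}\qquad|\partial^\beta\varphi|\leq\ell(Q)^{-|\beta|}\quad\text{for }0\leq|\beta|\leq d.
\end{align}
Both theorems come from one estimate for these numbers.

\begin{proposition}\label{prop:count}
Let $\A[D]$ be elliptic and cancelling. There is $c>0$ such that, for every $u\in\hold_c^\infty(\R^n,V)$, every dyadic grid $\D$ and every $\lambda>0$,
\begin{align*}
\#\{Q\in\D\colon a(Q)>\lambda\}\leq\frac c\lambda\|\A[D]u\|_{\lebe^1}.
\end{align*}
\end{proposition}

The reason is that, by cancellation, $a(Q)$ is small when the mass of $|\A[D]u|$ in $Q$ sits near a single point. Thus $a(Q)$ can only be large where this mass splits, and a finite mass cannot split into large parts very often. The trace inequality then follows by summing a geometric series.

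Several ingredients are taken from earlier work. The integration by parts in Lemma~\ref{lem:cancel} is that of \textsc{Bousquet \& Van Schaftingen} \cite[Lem.~2.2]{BVS}, who used it for Hardy inequalities, and its algebraic part comes from \cite{VS}. The first moments \eqref{eq:moment}, their analysis along a chain of heaviest subcubes, and the use of shifted grids in this setting appear in \textsc{Stolyarov}'s proof of \textsc{Maz'ya}'s $\Phi$-inequalities, see \cite[Lem.~4.2]{StPhi}; that method has since been applied to Hodge systems in \cite{Dai}. There the moments are compared with the increments of a telescoping $\ell^p$-energy, whereas we count the cubes on which they are large. For the gradient, weak $\ell^1$-bounds on wavelet coefficients and their use in refined Sobolev inequalities are due to \textsc{Cohen, DeVore, Petrushev \& Xu} \cite{CDPX} and \textsc{Cohen, Dahmen, Daubechies \& DeVore} \cite{CDDD}. The test functions for the necessity of ellipticity and cancellation follow \cite[Sec.~5]{VS}. To our knowledge, Proposition~\ref{prop:count} and the case $\theta=\theta_0$ of \eqref{eq:mult} are new for general cancelling operators.

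\subsection{Structure of the paper}
Section~\ref{sec:prelims} contains the notation and a pointwise bound for $D^{k-1}u$ by dyadic sums. Proposition~\ref{prop:count} is proved in Section~\ref{sec:count}, and the two theorems in Section~\ref{sec:proofs}. We quote only two textbook facts: the form of Fourier transforms of homogeneous functions and, for the necessity part, the Hausdorff--Young inequality.

\section{Preliminaries}\label{sec:prelims}

\subsection{General notation}
We equip $V$ and $W$ with inner products. Balls are open, and $\lebe^p$-norms refer to the Lebesgue measure $\mathscr L^n$ unless another measure is displayed. The letter $c$ denotes positive constants which are independent of $u$, $\mu$ and the cubes involved. We abbreviate
\begin{align*}
f:=\A[D]u,\qquad U:=D^{k-1}u,\qquad p:=\tfrac n{n-1},\qquad\|\mu\|:=\|\mu\|_{\lebe^{1,n-s}}.
\end{align*}
For elliptic $\A[D]$ and $\xi\neq0$ we write $\A^\dagger[\xi]:=(\A[\xi]^*\A[\xi])^{-1}\A[\xi]^*$. This is a left inverse of $\A[\xi]$, and $\A[\xi]\A^\dagger[\xi]$ is the orthogonal projection onto $\image\A[\xi]$.

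\subsection{Dyadic grids and potentials}
Cubes are half-open and parallel to the axes. A \emph{dyadic grid} is a family of cubes with sidelengths in $\{2^j\colon j\in\Z\}$ such that the cubes of each sidelength partition $\R^n$, and each cube is the union of $2^n$ cubes of the family with half its sidelength, called its \emph{children}. We use the standard shifted grids (cf.~\cite{LN})
\begin{align*}
\D^t:=\big\{2^j\big([0,1)^n+h+(-1)^jt\big)\colon j\in\Z,\ h\in\Z^n\big\},\qquad t\in\{0,\tfrac13\}^n.
\end{align*}
They are dyadic grids because $3t\in\Z^n$. In each coordinate, the two possible sets of endpoints at scale $2^j$ have distance $2^j/3$, so any real number has distance at least $2^j/6$ from one of them. Therefore
\begin{align}\label{eq:third}
\text{every ball $B(x,2^j/6)$ lies in a cube of sidelength $2^j$ of some $\D^t$.}
\end{align}

\begin{lemma}\label{lem:pointwise}
If $\A[D]$ is elliptic, then for all $u\in\hold_c^\infty(\R^n,V)$ and $x\in\R^n$,
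\begin{align*}
|U(x)|\leq c\sum_t\sum_{Q\in\D^t}a(Q)\,\ell(Q)^{1-n}\one_Q(x).
\end{align*}
\end{lemma}

\begin{proof}
We have $\widehat U(\xi)=-\imag(\A^\dagger[\xi]\widehat f(\xi))\otimes\xi^{\otimes(k-1)}$. This multiplier is smooth off the origin and homogeneous of degree $-1>-n$. The inverse Fourier transform of such a function is a locally integrable function which is smooth off the origin and homogeneous of degree $1-n$, see \cite[Thms.~3.2.3, 7.1.16, 7.1.18]{Hormander}. Hence $U=K*f$ for a matrix valued kernel $K$ with these properties.

Choose $0\leq\eta\in\hold_c^\infty(B(0,\frac16)\setminus\{0\})$ with $\sum_{j\in\Z}\eta(2^{-j}y)=1$ for $y\neq0$. By homogeneity and dominated convergence,
\begin{align*}
U(x)=\sum_{j\in\Z}2^{j(1-n)}\int_{\R^n}(\eta K)\big(2^{-j}(x-y)\big)f(y)\dif y.
\end{align*}
Let $Q$ be the cube given by \eqref{eq:third} for $x$ and $j$. Up to a fixed factor, each entry of $y\mapsto(\eta K)(2^{-j}(x-y))$ satisfies \eqref{eq:bump}. So the $j$-th integral has norm at most $c\,a(Q)$.
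\end{proof}

\section{Cancellation and Counting: Proof of Proposition~\ref{prop:count}}\label{sec:count}

For a finite positive Borel measure $\nu$ and a cube $Q$, we measure the spread of $\nu$ in $Q$ by
\begin{align}\label{eq:moment}
m_\nu(Q):=\inf_{z\in\overline Q}\int_Q\frac{|y-z|}{\ell(Q)}\dif\nu(y).
\end{align}
Proposition~\ref{prop:count} is the concatenation of the next two lemmas. The first is the only place where the sufficiency proof uses cancellation.

\begin{lemma}\label{lem:cancel}
Let $\A[D]$ be elliptic and cancelling, and $\nu:=|f|\mathscr L^n$. Then $a(Q)\leq c\,m_\nu(Q)$ for every cube $Q$.
\end{lemma}

\begin{proof}
The expression
\begin{align*}
\LL[\xi]:=\det(\A[\xi]^*\A[\xi])\big(\id_W-\A[\xi]\A^\dagger[\xi]\big)=\sum_{|\alpha|=d}\xi^\alpha\LL_\alpha
\end{align*}
is a homogeneous polynomial of degree $d$ by Cramer's rule, and $\ker\LL[\xi]=\image\A[\xi]$ for $\xi\neq0$. In particular, $\LL[D]f=0$. A vector annihilated by all $\LL_\alpha$ belongs to every $\image\A[\xi]$ with $\xi\neq0$, and so it vanishes. Hence $S:=\sum_\alpha\LL_\alpha^*\LL_\alpha$ is invertible. Given $z\in\overline Q$, put
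\begin{align*}
P(y):=\sum_{|\alpha|=d}\frac{(y-z)^\alpha}{\alpha!}S^{-1}\LL_\alpha^*,\qquad\text{so that}\qquad\sum_{|\alpha|=d}(\partial^\alpha P)\LL_\alpha=\id_W.
\end{align*}
Let $\varphi$ satisfy \eqref{eq:bump}. Integrating by parts in $\int\varphi P\,\LL[D]f\dif y=0$, we find
\begin{align*}
0=\sum_{|\alpha|=d}\int\partial^\alpha(\varphi P)\LL_\alpha f\dif y=\int\varphi f\dif y+\sum_{|\alpha|=d}\,\sum_{0\neq\beta\leq\alpha}\binom\alpha\beta\int\partial^\beta\varphi\,(\partial^{\alpha-\beta}P)\LL_\alpha f\dif y.
\end{align*}
Since $\partial^{\alpha-\beta}P$ is homogeneous of degree $|\beta|\geq1$ in $y-z$, we have for $y\in Q$
\begin{align*}
|\partial^\beta\varphi(y)|\,|\partial^{\alpha-\beta}P(y)|\leq c\Big(\frac{|y-z|}{\ell(Q)}\Big)^{|\beta|}\leq c\frac{|y-z|}{\ell(Q)}.
\end{align*}
It remains to take the supremum over $\varphi$ and the infimum over $z$.
\end{proof}

The second lemma holds for arbitrary measures.

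\begin{lemma}\label{lem:tree}
For every finite positive Borel measure $\nu$, dyadic grid $\D$ and $\lambda>0$,
\begin{align*}
\#\{Q\in\D\colon m_\nu(Q)>2^{n+2}\sqrt n\,\lambda\}\leq3\nu(\R^n)/\lambda.
\end{align*}
\end{lemma}

\begin{proof}
List the children of each $Q\in\D$ in order of decreasing $\nu$-mass, breaking ties in a fixed way. Let $Q'$ be the first child, and let $b(Q)$ be the mass of the second.

\emph{Step 1}. We claim that
\begin{align}\label{eq:branch}
\#\{Q\in\D\colon b(Q)>\lambda\}\leq\nu(\R^n)/\lambda\qquad\text{for all }\lambda>0.
\end{align}
The cubes $Q\in\D$ with $\nu(Q)>\lambda$ and $2^{-J}\leq\ell(Q)\leq2^J$ form a finite forest, in which a cube is joined to its children. The leaves are pairwise disjoint cubes, so there are at most $\nu(\R^n)/\lambda$ of them. If $b(Q)>\lambda$ and $2^{-J}<\ell(Q)\leq2^J$, then $Q$ is a vertex with at least two children in the forest. The number of such vertices is at most the number of leaves. Letting $J\to\infty$ gives \eqref{eq:branch}.

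\emph{Step 2}. For $Q\in\D$, set $Q_0:=Q$ and $Q_{j+1}:=(Q_j)'$, and let $z$ be the common point of the closures of these cubes. The sets $Q_j\setminus Q_{j+1}$ cover $Q\setminus\{z\}$. The $j$-th of them has mass at most $2^nb(Q_j)$, and on it $|y-z|\leq\sqrt n\,2^{-j}\ell(Q)$. Thus
\begin{align*}
m_\nu(Q)\leq2^n\sqrt n\sum_{j\geq0}2^{-j}b(Q_j).
\end{align*}
As $\sum_{j\geq0}(3/4)^j=4$, the inequality $m_\nu(Q)>2^{n+2}\sqrt n\,\lambda$ forces $b(Q_j)>(3/2)^j\lambda$ for some $j$. For fixed $j$ the map $Q\mapsto Q_j$ is injective, because $Q$ is the $j$-th ancestor of $Q_j$. By \eqref{eq:branch}, the number of such cubes $Q$ is at most $\sum_{j\geq0}(2/3)^j\nu(\R^n)/\lambda=3\nu(\R^n)/\lambda$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:trace} and~\ref{thm:mult}}\label{sec:proofs}

\subsection{Sufficiency of ellipticity and cancellation}
Let $\A[D]$ be elliptic and cancelling, and let $u\neq0$. Then $U\neq0$, and $f\neq0$ by Lemma~\ref{lem:pointwise}. We write
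\begin{align*}
N(\lambda):=\sum_t\#\{Q\in\D^t\colon a(Q)>\lambda\}.
\end{align*}

\begin{proof}[Proof of {\rm(a)}$\implies${\rm(b)} in Theorem~\ref{thm:trace}]
Let $\F$ be a finite subfamily of a dyadic grid. The cubes of $\F$ which contain a given point have distinct sidelengths, so at that point the sum $\sum_{Q\in\F}\ell(Q)^{1-n}\one_Q$ is at most twice its largest term. Since $(n-1)q=n-s$ and $\mu(Q)\leq c\|\mu\|\ell(Q)^{n-s}$, this gives
\begin{align*}
\int\Big(\sum_{Q\in\F}\ell(Q)^{1-n}\one_Q\Big)^q\dif\mu\leq2^q\sum_{Q\in\F}\frac{\mu(Q)}{\ell(Q)^{n-s}}\leq c\|\mu\|\,\#\F.
\end{align*}
We apply this to the families $\{Q\in\D^t\colon2^i<a(Q)\leq2^{i+1}\}$, which are finite by Proposition~\ref{prop:count}. Lemma~\ref{lem:pointwise} and Minkowski's inequality yield
\begin{align}\label{eq:master}
\|U\|_{\lebe^q(\mathrm d\mu)}\leq c\|\mu\|^{1/q}\sum_{i\in\Z}2^iN(2^i)^{1/q}.
\end{align}
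Now $N(\lambda)\leq c\|f\|_{\lebe^1}/\lambda$ by Proposition~\ref{prop:count}, and $N(\lambda)=0$ for $\lambda\geq\|f\|_{\lebe^1}$ by \eqref{eq:a}. Because $s<1$, we have $q>1$, and the sum in \eqref{eq:master} is at most
\begin{equation*}
c\|f\|_{\lebe^1}^{1/q}\sum_{i\colon2^i<\|f\|_{\lebe^1}}2^{i(1-1/q)}\leq c\|f\|_{\lebe^1}.\qedhere
\end{equation*}
\end{proof}

The multiplicative inequality only requires a better bound on $N(\lambda)$ for large $\lambda$.

\begin{lemma}\label{lem:large}
We have $N(\lambda)\leq c\lambda^{-p}\|U\|_{\lebe^p}^p$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
As $f$ is a linear expression in $DU$, one integration by parts gives $a(Q)\leq c_0\ell(Q)^{-1}\int_Q|U|\dif y$ for some constant $c_0>0$. Put $\kappa:=\lambda/(2c_0)$. If $a(Q)>\lambda$, then $\int_Q|U|\dif y>2\kappa\ell(Q)$. The set where $|U|\leq\kappa\ell(Q)^{1-n}$ contributes at most $\kappa\ell(Q)$ to this integral, whence
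\begin{align*}
1<\frac1{\kappa\ell(Q)}\int_{Q\cap\{|U|>\kappa\ell(Q)^{1-n}\}}|U|\dif y.
\end{align*}
Summing over these cubes in one grid, we bound their number by
\begin{equation*}
\frac1\kappa\int_{\R^n}|U(y)|\sum_{j\colon2^{j(n-1)}|U(y)|>\kappa}2^{-j}\dif y\leq\frac2\kappa\int_{\R^n}|U|\Big(\frac{|U|}\kappa\Big)^{\frac1{n-1}}\dif y=2\kappa^{-p}\|U\|_{\lebe^p}^p.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\implies${\rm(b)} in Theorem~\ref{thm:mult}]
We have just proved \eqref{eq:mult} for $\theta=1$. By taking geometric means, it suffices to prove it for $\theta=\theta_0$. If $s=0$, then $\theta_0=0$ and $q=p$, and the claim holds because $\mu\leq c\|\mu\|\mathscr L^n$.

Let $0<s<1$, so that $1<q<p$, and write $X:=\|f\|_{\lebe^1}$ and $Y:=\|U\|_{\lebe^p}$. Given $\tau>0$, we use Proposition~\ref{prop:count} for $2^i\leq\tau$ and Lemma~\ref{lem:large} for $2^i>\tau$ to obtain
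\begin{align*}
\sum_{i\in\Z}2^iN(2^i)^{1/q}\leq c\big(X^{1/q}\tau^{1-1/q}+Y^{p/q}\tau^{1-p/q}\big).
\end{align*}
Choose $\tau:=Y^nX^{1-n}$. Since $n(1-1/q)=1-\theta_0$, both terms in the bracket equal $Y^{1-\theta_0}X^{\theta_0}$, and \eqref{eq:master} concludes the proof.
\end{proof}

\begin{remark}
The proof of \eqref{eq:trace} applies to any kernel $K$ which is smooth off the origin and homogeneous of degree $\gamma-n$, provided that $0\leq s<\gamma<n$. One replaces $\ell(Q)^{1-n}$ by $\ell(Q)^{\gamma-n}$ and $q$ by $\frac{n-s}{n-\gamma}>1$, and obtains \eqref{eq:trace} with $K*\A[D]u$ in place of $D^{k-1}u$. This includes the inequality for the Riesz potentials $I_\gamma\A[D]u$ stated in \cite{GRVS}.
\end{remark}

\subsection{Necessity of ellipticity and cancellation}
The implication (b)$\implies$(a) in Theorem~\ref{thm:trace} is the case $\theta=1$ of the following.

\begin{proof}[Proof of {\rm(b)}$\implies${\rm(a)} in Theorem~\ref{thm:mult}]
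We first reduce to the Lebesgue measure. Given $u\neq0$, take $\mu:=|U|^{p-q}\mathscr L^n$, understood as $\mathscr L^n$ if $s=0$. Since $p-q=ps/n$, H\"older's inequality gives $\mu(B)\leq\|U\|_{\lebe^p}^{p-q}\mathscr L^n(B)^{1-s/n}$ for each ball $B$. Hence $\|\mu\|\leq c\|U\|_{\lebe^p}^{p-q}$, and \eqref{eq:mult} implies
\begin{align*}
\|U\|_{\lebe^p}^{p/q}\leq c\|U\|_{\lebe^p}^{p/q-\theta}\|f\|_{\lebe^1}^\theta.
\end{align*}
This is \eqref{eq:sobolev}. By a cut-off, \eqref{eq:sobolev} extends to Schwartz maps $u$.

\emph{Ellipticity}. Suppose that $\A[\xi]v=0$ with $\xi\neq0$ and $v\neq0$. After a rotation we may assume that $\xi=e_n$. Fix non-zero $g\in\hold_c^\infty(\R^{n-1})$ and $h\in\hold_c^\infty(\R)$, and set $u_R(x',x_n):=g(x'/R)h(x_n)v$ for $R\geq1$. Every non-zero term of $\A[D]u_R$ contains a derivative in $x'$, so $\|\A[D]u_R\|_{\lebe^1}\leq cR^{n-2}$. On the other hand, $\|\partial_n^{k-1}u_R\|_{\lebe^p}$ is a positive multiple of $R^{(n-1)/p}=R^{n-2+1/n}$. This contradicts \eqref{eq:sobolev} for large $R$.

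\emph{Cancellation}. Let $w\in\image\A[\xi]$ for all $\xi\neq0$. Fix an even real function $\chi\in\hold_c^\infty(B(0,2))$ which equals $1$ on $B(0,1)$. For $R>2$, define a $V$-valued Schwartz map $u_R$ by
\begin{align*}
\widehat{u_R}(\xi):=\imag^{-k}\big(\chi(\xi/R)-\chi(\xi)\big)\A^\dagger[\xi]w.
\end{align*}
The Fourier transform of $\A[D]u_R$ is $(\chi(\xi/R)-\chi(\xi))w$, so that $\|\A[D]u_R\|_{\lebe^1}\leq c|w|$ uniformly in $R$. For $2\leq|\xi|\leq R$ we have
\begin{align*}
|w|=|\A[\xi]\widehat{u_R}(\xi)|\leq c|\xi|\,\big|\widehat{D^{k-1}u_R}(\xi)\big|.
\end{align*}
Since $1<p\leq2$ has conjugate exponent $n$, the Hausdorff--Young inequality $\|\widehat F\|_{\lebe^n}\leq c\|F\|_{\lebe^p}$ and \eqref{eq:sobolev} give
\begin{align*}
|w|\big(\log(R/2)\big)^{1/n}\leq c\|D^{k-1}u_R\|_{\lebe^p}\leq c|w|.
\end{align*}
Letting $R\to\infty$, we find $w=0$.

\emph{The range of $\theta$}. Fix a non-zero $u_0\in\hold_c^\infty(B(0,1),V)$. For an integer $M\geq1$, let $x_i:=4iMe_1$ and $u:=\sum_{i=1}^Mu_0(\cdot-x_i)$, and let $\mu$ be the restriction of $\mathscr L^n$ to $\bigcup_{i=1}^MB(x_i,1)$. A ball of radius $r\leq M$ meets at most one $B(x_i,1)$, and so has $\mu$-measure at most $c\min\{r^n,1\}\leq cr^{n-s}$. A ball of radius $r>M$ has $\mu$-measure at most $cM\leq cr^{n-s}$. Thus $\|\mu\|\leq c$, and \eqref{eq:mult} yields
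\begin{align*}
M^{1/q}\leq cM^{(1-\theta)/p+\theta}=cM^{(n-1+\theta)/n}
\end{align*}
with $c$ independent of $M$. Therefore $\theta\geq n/q-(n-1)=\theta_0$.
\end{proof}

\end{document}
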